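\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\qedremark}{\hfill $\diamond$}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\pder}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\body}{\mathcal{B}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\LPh}{\mathcal{LP}_{\mathrm{hor}}}
\newcommand{\LPv}{\mathcal{LP}_{\mathrm{ver}}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\title[Lagrange-Poincar\'e equations for a body in a fluid]{A short derivation of the Lagrange-Poincar\'e equations for a body in an inviscid or viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Jacobs and Vankerschaver that the equations for an elastic body in an incompressible fluid are Lagrange-Poincar\'e equations.
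We attach one scalar quantity to a deformation of a motion and expand it by the product rule in three sets of variables.
The expansions produce the Euler-Lagrange operator, the Lagrange-Poincar\'e operator, and the accelerations of the body and the fluid particles, so these three agree along every curve.
The curvature and coadjoint terms all come from the fact that two vector fields commute.
We end with the viscous case, which requires one further integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the description of fluid-structure interaction by Lagrangian reduction, due to Jacobs and Vankerschaver \cite{JV}.
Their main result has two halves.
Hamilton's principle for a body in a perfect fluid reduces to a pair of Lagrange-Poincar\'e equations, and these are equivalent to the usual equations of motion.
They also give a viscous version.
We obtain all three statements from a single identity.

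\subsection{The bundle of configurations}

Arnold \cite{Arnold} described a perfect fluid in a fixed container by a curve of volume-preserving diffeomorphisms.
With a body in the fluid, a configuration is a pair $q=(b,\varphi)$, where $b$ places the body and $\varphi$ places the fluid particles around it.
Such pairs form a bundle $Q$ over the space $B$ of body configurations, and relabeling the particles moves $q$ along a fiber (see \cite{JV}, and \cite{LMMR} for free boundaries).
To write reduced equations, one chooses a rule $\sigma$ which assigns a compatible fluid velocity to each body velocity.
The Lagrange-Poincar\'e equations involve $\sigma$ and its curvature.
The usual equations, which on $\mathbb{R}^d$ read
\begin{align}
 \frac{D}{Dt}\pder{L_B}{\dot b}-\pder{L_B}{b}&=F_p+F_{\rm ns}, \label{eq:intro1}\\
 \partial_t u+\nabla_u u&=-\nabla p+\nu\Delta u, \qquad \dv u=0, \label{eq:intro2}
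\end{align}
involve neither.
Here $L_B$ is the Lagrangian of the body, $u$ is the fluid velocity, and $F_p$ and $F_{\rm ns}$ are the forces which the pressure $p$ and the viscosity $\nu$ exert on the body.

\subsection{Comparing the equations of motion}

In \cite{JV}, vertical and horizontal variations are computed separately, and the horizontal Lagrange-Poincar\'e equation is then unpacked in Eulerian variables.
This takes two applications of the Reynolds transport theorem, derivatives of $\sigma$ with respect to the body, and a calculation in indices, after which $\sigma$ has disappeared.
We start instead from a quantity in which $\sigma$ never appears,
\begin{equation}\label{eq:E}
 \mathcal{E}:=\frac{d}{dt}\left\lb \pder{L}{\dot q},\delta q\right\rb-\delta L ,
\end{equation}
where $L$ is the total Lagrangian.
After setting up the system in section \ref{sec:setup}, we expand $\mathcal{E}$ in three ways in section \ref{sec:variations}.
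The inviscid results, Theorems \ref{thm:LP} and \ref{thm:euler}, follow in section \ref{sec:LP}, and the viscous result is Theorem \ref{thm:NS}.
These carry the same numbers as their counterparts in \cite{JV}.
We need no transport theorem and no Hodge decomposition, and we never compute a partial derivative of the reduced Lagrangian.
The comparison with the usual equations also holds on curved spaces, and it exposes some terms in the viscous statement of \cite{JV} which need correction (Remark \ref{rmk:corrections}).

The ingredients are classical, and our contribution is the short route through them.
Equating \eqref{eq:E} with the virtual work is known as Lagrange's central equation, and Hamel \cite{Hamel} used it to derive equations of motion in moving frames.
The Lagrange-Poincar\'e equations were obtained by reducing variations in \cite{MS,CMR}; see \cite{Martinez} for Lie algebroids, \cite{JRD} for particles in a fluid, and \cite{GMR} for reduced principles with free boundaries.
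Our formula for the variations combines the equality of mixed partials behind the Lin constraints \cite{Bretherton} with the description of curvature as a bracket of horizontal lifts \cite{KMS}.
Apart from \cite{JV}, the closest work is that of Glass and Sueur \cite{GS}, who proved that Hamilton's principle is equivalent to the usual equations for a rigid body in a perfect fluid in a bounded domain.
They do not reduce, but, like them, we vary the kinetic energy on the reference domain and build deformations from flows.
None of the results in this paragraph is assumed below.

\subsection{Conventions}

Let $M$ be an oriented Riemannian $d$-manifold with volume form $\mu$ and Levi-Civita connection $\nabla$.
We treat the cases named in \cite{JV}: $M$ is compact, possibly with boundary, or $M=\mathbb{R}^d$.
As there, all data are smooth, and configuration spaces are treated as smooth manifolds.
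On $\mathbb{R}^d$ some decay must be specified.
We take vector fields, and the displacements $\varphi-\mathrm{id}$, in the space $H^\infty$ of fields with all derivatives in $L^2$, and families of them are smooth in that space.
Thus we may differentiate under the integral sign.
The diffeomorphisms of $\mathbb{R}^d$ in $\mathrm{id}+H^\infty$ form a regular Lie group \cite{MM}, so time-dependent $H^\infty$ fields have flows in this class, depending smoothly on parameters.

We write $[v,w]=\nabla_vw-\nabla_wv$ and $\ad_vw=-[v,w]$.
The bracket used in \cite{JV} is our $\ad$.

\section{The Lagrangian system and its boundary conditions}\label{sec:setup}

Let $\body$ be a compact $d$-manifold with boundary, and let $B$ be a manifold of embeddings of $\body$ into the interior of $M$.
The Lagrangian $L_B:TB\to\mathbb{R}$ is arbitrary.
For $b\in B$, the fluid occupies the closure $\Omega_b$ of $M\setminus b(\body)$.
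On the interface $\Gamma_b=b(\partial\body)$, let $n$ be the unit normal pointing out of the body and $dA$ the area element.
For $\beta\in T_bB$ we put $\bar\beta=\beta\circ b^{-1}$.

Fix $b_{\rm ref}\in B$, with fluid domain $\Omega_{\rm ref}$ and interface $\Gamma_{\rm ref}$.
We consider two boundary conditions at once.
\begin{itemize}
\item \emph{Slip.} $Q$ consists of the pairs $(b,\varphi)$ in which $\varphi:\Omega_{\rm ref}\to\Omega_b$ is a volume-preserving diffeomorphism.
The space $P_b$ consists of the pairs $(\beta,w)$ in which $\beta\in T_bB$ and $w$ is a divergence-free field on $\Omega_b$, with $w-\bar\beta$ tangent to $\Gamma_b$ and $w$ tangent to $\partial M$.
\item \emph{No-slip.} In $Q$ we also require $\varphi=b\circ b_{\rm ref}^{-1}$ on $\Gamma_{\rm ref}$ and $\varphi=\mathrm{id}$ on $\partial M$.
In $P_b$ we require $w=\bar\beta$ on $\Gamma_b$ and $w=0$ on $\partial M$.
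\end{itemize}
The relabeling group $G=\{\psi \mid (b_{\rm ref},\psi)\in Q\}$ acts on $Q$ by $\varphi\mapsto\varphi\circ\psi$.

Differentiating the constraints along a curve in $Q$ shows that $(\dot b,u)\in P_b$, where $u=\dot\varphi\circ\varphi^{-1}$.
Conversely, let $b(t)$ be a curve in $B$ and let $(\dot b,u)\in P_{b(t)}$.
Then $\partial_t+u$ is tangent to the moving boundary, so the flow of $u$ consists of volume-preserving diffeomorphisms $\Omega_{b(0)}\to\Omega_{b(t)}$.
(On $\mathbb{R}^d$, first extend $u$ into the body.)
In the no-slip case this flow carries the interface along with the body and fixes $\partial M$.
We identify $T_qQ$ with $P_b$ by $\dot q\mapsto(\dot b,u)$, so that the spaces $P_b$ are the fibers of $P=TQ/G$.

The total Lagrangian is
\begin{equation}\label{eq:L}
 L(q,\dot q)=L_B(b,\dot b)+\frac12\int_{\Omega_{\rm ref}}\|\dot\varphi\|^2\mu
 =L_B(b,\dot b)+\frac12\int_{\Omega_b}\|u\|^2\mu .
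\end{equation}
A \emph{force} is a fiber-preserving map $F:P\to P^*$, which we also regard as a map $TQ\to T^*Q$.

\section{Variations}\label{sec:variations}

This section contains the identity on which the three theorems rest.
It applies to both boundary conditions.

\subsection{The splitting and its curvature}

Let $\gt_b=\{\xi \mid (0,\xi)\in P_b\}$.
As in \cite{JV}, we are given a smooth section $\sigma$, that is, a fiberwise linear map with $(\beta,\sigma(\beta))\in P_b$ for all $\beta\in T_bB$.
Writing $u=\sigma(\dot b)+\xi$ identifies $P$ with $TB\oplus\gt$, and turns \eqref{eq:L} into the reduced Lagrangian $\ell(b,\dot b,\xi)$.
The covariant derivative on $\gt$ and the curvature of $\sigma$ are
\[
 \frac{D\xi}{Dt}=\partial_t\xi+[\sigma(\dot b),\xi],\qquad
 C(\beta,\beta')=d\sigma(\beta,\beta')+[\sigma(\beta),\sigma(\beta')].
\]
Derivatives are taken at a fixed point $x$ of space.
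In particular, $d\sigma$ at an interior point $x$ of the fluid is the exterior derivative of the $T_xM$-valued one-form $\beta\mapsto\sigma(\beta)(x)$.
On $TB$ we use any torsion-free connection, and on $TB\oplus\gt$ the direct sum.

Both formulas are brackets.
Given a family $b(t,\lambda)$, consider the vector fields
\[
 X=\partial_t+\sigma(\partial_tb),\qquad Y=\partial_\lambda+\sigma(\partial_\lambda b)
\]
on $N=\{(t,\lambda,x)\mid x\in\Omega_{b(t,\lambda)}\}$.
Since $d\sigma(\partial_tb,\partial_\lambda b)=\partial_t(\sigma(\partial_\lambda b))-\partial_\lambda(\sigma(\partial_tb))$, we have
\begin{equation}\label{eq:brackets}
 \frac{D\xi}{Dt}=[X,\xi],\qquad \frac{D\xi}{D\lambda}=[Y,\xi],\qquad C(\partial_tb,\partial_\lambda b)=[X,Y]
\end{equation}
for any family $\xi(t,\lambda)\in\gt_{b(t,\lambda)}$.
These brackets lie in $\gt$, because $X$, $Y$ and $\xi$ are divergence free and tangent to the moving boundary.
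In the no-slip case they vanish on that boundary, since there $\xi=0$, while $X$ and $Y$ are the coordinate fields of its parametrization by $t$, $\lambda$ and $\partial\body\sqcup\partial M$.

\subsection{Deformations}

A \emph{deformation} of a curve $q(t)$, $0\le t\le T$, is a family $q(t,\lambda)$ in $Q$ with $q(t,0)=q(t)$.
We write $\delta$ for $\partial_\lambda$ at $\lambda=0$, and we split the two fluid velocities as
\[
 u=\partial_t\varphi\circ\varphi^{-1}=\sigma(\partial_tb)+\xi,\qquad
 w=\partial_\lambda\varphi\circ\varphi^{-1}=\sigma(\partial_\lambda b)+\eta .
\]

\begin{prop}\label{prop:exist}
For every $t_0$ and every $(\beta,w_0)\in P_{b(t_0)}$ there is a deformation, defined for $t$ near $t_0$, with $(\delta b,w)=(\beta,w_0)$ at $t_0$.
\end{prop}

\begin{proof}
In a chart of $B$, put $b(t,\lambda)=b(t)+\lambda\beta$.
Let $h_{t,\lambda}:\Omega_{b(t)}\to\Omega_{b(t,\lambda)}$ be the flow in $\lambda$ of $\sigma(\partial_\lambda b)$, and let $\psi_\lambda\in G$ be the flow of $\varphi(t_0)^*(w_0-\sigma(\beta))$.
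Take $\varphi(t,\lambda)=h_{t,\lambda}\circ\varphi(t)\circ\psi_\lambda$.
\end{proof}

\begin{prop}\label{prop:var}
Every deformation satisfies, at $\lambda=0$,
\begin{equation}\label{eq:var}
 \frac{D\xi}{D\lambda}=\frac{D\eta}{Dt}-\ad_\xi\eta+C(\dot b,\delta b).
\end{equation}
\end{prop}

\begin{proof}
The diffeomorphism $(t,\lambda,y)\mapsto(t,\lambda,\varphi(t,\lambda)(y))$ onto $N$ carries the commuting fields $\partial_t$ and $\partial_\lambda$ to $\partial_t+u=X+\xi$ and $\partial_\lambda+w=Y+\eta$.
Hence, by \eqref{eq:brackets},
\[
 0=[X+\xi,Y+\eta]=C(\dot b,\delta b)+\frac{D\eta}{Dt}-\frac{D\xi}{D\lambda}-\ad_\xi\eta. \qedhere
\]
\end{proof}

\subsection{Three expansions of one quantity}

Let $K$ be a function on a vector bundle with a connection, and let $\partial K/\partial e$ be its fiber derivative.
Take a family $e(t,\lambda)$ in the bundle over a family $z(t,\lambda)$ in the base, and a curve $v(t)$ over $z(t,0)$.
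The base derivative $\partial K/\partial z$ and the covariant derivative of a covector $\alpha$ are defined by the rules
\[
 \delta K=\left\lb\pder Kz,\delta z\right\rb+\left\lb\pder Ke,\frac{De}{D\lambda}\right\rb,
 \qquad
 \frac{d}{dt}\lb\alpha,v\rb=\left\lb\frac{D\alpha}{Dt},v\right\rb+\left\lb\alpha,\frac{Dv}{Dt}\right\rb .
\]
Subtracting the first from the second, with $\alpha=\partial K/\partial e$, gives
\begin{equation}\label{eq:product}
 \frac{d}{dt}\left\lb\pder Ke,v\right\rb-\delta K
 =\left\lb\frac{D}{Dt}\pder Ke,v\right\rb-\left\lb\pder Kz,\delta z\right\rb
 +\left\lb\pder Ke,\frac{Dv}{Dt}-\frac{De}{D\lambda}\right\rb .
\end{equation}
On a tangent bundle with a torsion-free connection, take $e=\dot z$ and $v=\delta z$.
The last term vanishes, and we are left with
\begin{equation}\label{eq:EL}
 \frac{d}{dt}\left\lb\pder{K}{\dot z},\delta z\right\rb-\delta K=\lb\EL(K),\delta z\rb,
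 \qquad \EL(K):=\frac{D}{Dt}\pder{K}{\dot z}-\pder Kz .
\end{equation}

Along a curve in $Q$, put $m=\partial\ell/\partial\xi$ and $C_m=\lb m,C\rb$.
The Lagrange-Poincar\'e operators and the fluid acceleration are
\[
 \LPh=\frac{D}{Dt}\pder{\ell}{\dot b}-\pder\ell b-i_{\dot b}C_m,\qquad
 \LPv=\frac{Dm}{Dt}+\ad^*_\xi m,\qquad
 a=\partial_tu+\nabla_uu .
\]

\begin{prop}\label{prop:main}
For every deformation of every curve in $Q$, the quantity \eqref{eq:E} satisfies
\begin{align}
 \mathcal{E}&=\lb\EL(L),\delta q\rb \label{eq:a}\\
 &=\lb\LPh,\delta b\rb+\lb\LPv,\eta\rb \label{eq:b}\\
 &=\lb\EL(L_B),\delta b\rb+\int_{\Omega_b}\lb a,w\rb\,\mu , \label{eq:c}
\end{align}
where \eqref{eq:a} refers to any torsion-free connection on $TQ$.
\end{prop}

\begin{proof}
Formula \eqref{eq:a} is \eqref{eq:EL} with $K=L$.

For \eqref{eq:b}, apply \eqref{eq:product} to $K=\ell$, $e=(\dot b,\xi)$ and $v=(\delta b,\eta)$.
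By \eqref{eq:var} and the absence of torsion on $TB$,
\[
 \frac{Dv}{Dt}-\frac{De}{D\lambda}=\big(0,\ \ad_\xi\eta-C(\dot b,\delta b)\big).
\]
Therefore
\begin{equation}\label{eq:reduced}
 \frac{d}{dt}\left(\left\lb\pder{\ell}{\dot b},\delta b\right\rb+\lb m,\eta\rb\right)-\delta\ell
 =\lb\LPh,\delta b\rb+\lb\LPv,\eta\rb .
\end{equation}
The left side is $\mathcal{E}$, because $L$ is $\ell$ composed with a fiberwise linear map which sends $\dot q$ to $e$ and $\delta q$ to $v$.

For \eqref{eq:c}, use the first expression in \eqref{eq:L}.
By \eqref{eq:EL}, the body contributes $\lb\EL(L_B),\delta b\rb$ to $\mathcal{E}$.
Each fluid particle $y\in\Omega_{\rm ref}$ contributes
\[
 \frac{d}{dt}\lb\dot\varphi(y),\delta\varphi(y)\rb-\delta\,\tfrac12\|\dot\varphi(y)\|^2
 =\left\lb\frac{D\dot\varphi(y)}{Dt},\delta\varphi(y)\right\rb=\lb a,w\rb(\varphi(y)),
\]
since $\nabla$ is metric and torsion free.
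Integrate over the fixed domain $\Omega_{\rm ref}$ and use $\varphi^*\mu=\mu$.
\end{proof}

\section{The reduced equations of motion}\label{sec:LP}

We first prove the reduction theorem, and then identify the reduced equations in the inviscid case.
It costs nothing to include a force $F$, with components
\[
 \lb F_{\rm hor},\beta\rb=\lb F,(\beta,\sigma(\beta))\rb,\qquad \lb F_{\rm ver},\eta\rb=\lb F,(0,\eta)\rb .
\]
Theorem 4.1 of \cite{JV} is the case of slip with $F=0$.

\begin{thm}\label{thm:LP}
Impose either boundary condition, and let $\sigma$ be any section.
Let $q(t)$, $0\le t\le T$, be a curve in $Q$, inducing the curve $(b,\dot b,\xi)$ in $TB\oplus\gt$.
The following statements are equivalent.
\begin{enumerate}
\item For every deformation with fixed end points,
\[
 \delta\int_0^TL\,dt+\int_0^T\lb F,\delta q\rb\,dt=0 .
\]
\item The Euler-Lagrange equations $\EL(L)=F$ hold, for an arbitrarily chosen torsion-free connection on $TQ$.
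\item For every variation of $(b,\dot b,\xi)$ of the form \eqref{eq:var}, where $\delta b(t)$ and $\eta(t)\in\gt_{b(t)}$ are arbitrary curves vanishing at $t=0$ and $t=T$,
\[
 \delta\int_0^T\ell\,dt+\int_0^T\big(\lb F_{\rm hor},\delta b\rb+\lb F_{\rm ver},\eta\rb\big)\,dt=0 .
\]
\item The Lagrange-Poincar\'e equations hold:
\begin{equation}\label{eq:LP}
 \frac{D}{Dt}\pder{\ell}{\dot b}-\pder\ell b=i_{\dot b}C_m+F_{\rm hor},\qquad
 \frac{Dm}{Dt}=-\ad_\xi^*m+F_{\rm ver}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:b} and Proposition \ref{prop:exist}, $\mathcal{E}$ defines a covector on $T_{q(t)}Q$ at each time.
By \eqref{eq:a} and \eqref{eq:b}, both (2) and (4) say that $\mathcal{E}=F$.

Assume (4).
The derivation of \eqref{eq:reduced} used only \eqref{eq:var}, so it applies to every variation in (3).
Integrating it in $t$ gives (3).

Statement (3) implies (1), since a deformation with fixed end points induces a variation allowed in (3), by Proposition \ref{prop:var}, and $L=\ell$ along it.

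Assume (1).
Integrating \eqref{eq:E} gives $\int_0^T\lb\mathcal{E}-F,\delta q\rb\,dt=0$ for all deformations with fixed end points.
If $\mathcal{E}\ne F$ at some time, Proposition \ref{prop:exist} provides a deformation with $\lb\mathcal{E}-F,\delta q\rb>0$ on an open subinterval of $(0,T)$.
Let $\kappa\ge0$ be a nonzero bump function supported in that subinterval.
The deformation $q(t,\lambda\kappa(t))$, extended by $q(t)$, makes the integral positive.
Hence $\mathcal{E}=F$.
\end{proof}

It remains to produce the pressure.
A function $p$ on $\Omega_b$ exerts on the body the force
\[
 \lb F_p,\beta\rb=-\int_{\Gamma_b}p\,\lb n,\bar\beta\rb\,dA .
\]
If $M=\mathbb{R}^d$ and $\int_{\Gamma_b}\lb n,\bar\beta\rb\,dA\neq0$ for some $\beta\in T_bB$, so that the body can change its volume, then $F_p$ depends on the additive constant in $p$.
In that case we require the mean of $p$ over $R<|x|<2R$ to tend to zero as $R\to\infty$.
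With this understanding we call $p$ a \emph{pressure}.

\begin{prop}\label{prop:pressure}
Let $\alpha\in T_b^*B$ and let $f$ be a vector field on $\Omega_b$.
Under either boundary condition,
\begin{equation}\label{eq:work}
 \lb\alpha,\beta\rb+\int_{\Omega_b}\lb f,w\rb\,\mu=0\quad\text{for all }(\beta,w)\in P_b
\end{equation}
if and only if $f=-\nabla p$ and $\alpha=F_p$ for some pressure $p$.
\end{prop}

\begin{proof}
Assume \eqref{eq:work}.
A closed $(d-1)$-form $\theta$ with compact support in the interior of $\Omega_b$ equals $i_w\mu$ for some $w$ with $(0,w)\in P_b$.
Thus $\int f^\flat\wedge\theta=\int\lb f,w\rb\,\mu=0$.
Taking $\theta$ exact shows that $f^\flat$ is closed.
By Poincar\'e duality \cite[\S5]{BT}, a closed one-form on an oriented manifold without boundary is exact if it pairs to zero with all closed compactly supported $(d-1)$-forms.
So $f=-\nabla p$, and $p$ is smooth up to the boundary because its gradient is.
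On $\mathbb{R}^d$, Appendix \ref{app} shows that $p$ can be normalized as required.

In either direction we may therefore assume that $f=-\nabla p$ for a pressure $p$.
The divergence theorem (Appendix \ref{app} on $\mathbb{R}^d$) gives
\[
 \int_{\Omega_b}\lb f,w\rb\,\mu=\int_{\Gamma_b}p\,\lb n,w\rb\,dA=-\lb F_p,\beta\rb .
\]
Every $\beta$ occurs, with $w=\sigma(\beta)$, so \eqref{eq:work} says exactly that $\alpha=F_p$.
\end{proof}

\begin{thm}\label{thm:euler}
Impose the slip condition and let $F=0$.
A curve $(b,\dot b,\xi)$ satisfies \eqref{eq:LP} if and only if at each time there is a pressure $p$ with
\[
 \frac{D}{Dt}\pder{L_B}{\dot b}-\pder{L_B}{b}=F_p,\qquad \partial_tu+\nabla_uu=-\nabla p,
\]
where $u=\sigma(\dot b)+\xi$.
\end{thm}

\begin{proof}
Neither set of equations involves $b_{\rm ref}$.
Taking $b_{\rm ref}=b(0)$ and the flow of $u$, we may assume that the curve is induced by a curve in $Q$.
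By \eqref{eq:b}, \eqref{eq:c} and Proposition \ref{prop:exist}, the equations \eqref{eq:LP} are equivalent to \eqref{eq:work} with $\alpha=\EL(L_B)$ and $f=a$.
Apply Proposition \ref{prop:pressure}.
\end{proof}

\begin{remark}
Separating the two components of \eqref{eq:b} and \eqref{eq:c} gives
\[
 \lb\LPv,\eta\rb=\int_{\Omega_b}\lb a,\eta\rb\,\mu,\qquad
 \lb\LPh,\beta\rb=\lb\EL(L_B),\beta\rb+\int_{\Omega_b}\lb a,\sigma(\beta)\rb\,\mu
\]
along every curve, whether or not it is a solution.
The second formula replaces the long Eulerian calculation in the proof of \cite[Theorem 4.2]{JV}. \qedremark
\end{remark}

\section{Viscous fluids}\label{sec:NS}

We now impose the no-slip condition.
Let $S$ be the viscous stress, which may be either $\nu\nabla u$, as in \cite[Section 5]{JV}, or the Newtonian stress $\nu(\nabla u+\nabla u^T)$.
Here $\nabla u$ is the endomorphism $z\mapsto\nabla_zu$, and $(\dv S)^i=\nabla_jS^{ij}$.
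On $\mathbb{R}^d$ both choices give $\dv S=\nu\Delta u$.
The viscous force and the traction on the body are
\[
 \lb F_\nu,(\beta,w)\rb=-\int_{\Omega_b}\operatorname{trace}(S^T\nabla w)\,\mu,\qquad
 \lb F_{\rm ns},\beta\rb=\int_{\Gamma_b}\lb Sn,\bar\beta\rb\,dA .
\]

\begin{thm}\label{thm:NS}
Impose the no-slip condition and let $F=F_\nu$.
Then
\begin{equation}\label{eq:components}
 \lb F_{\rm hor},\beta\rb=\lb F_{\rm ns},\beta\rb+\int_{\Omega_b}\lb\dv S,\sigma(\beta)\rb\,\mu,\qquad
 \lb F_{\rm ver},\eta\rb=\int_{\Omega_b}\lb\dv S,\eta\rb\,\mu ,
\end{equation}
and statements {\rm(1)--(4)} of Theorem \ref{thm:LP} are equivalent to the following one.
\begin{enumerate}
\item[(5)] At each time there is a pressure $p$ with
\[
 \frac{D}{Dt}\pder{L_B}{\dot b}-\pder{L_B}{b}=F_p+F_{\rm ns},\qquad
 \partial_tu+\nabla_uu=-\nabla p+\dv S .
\]
\end{enumerate}
On $\mathbb{R}^d$ these are the equations \eqref{eq:intro1} and \eqref{eq:intro2}.
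\end{thm}

\begin{proof}
Integrate the identity $\dv(S^Tw)=\lb\dv S,w\rb+\operatorname{trace}(S^T\nabla w)$ over $\Omega_b$.
The outer normal of the fluid on $\Gamma_b$ is $-n$, and $w$ vanishes on $\partial M$.
On $\mathbb{R}^d$ there is no term at infinity, as $S^Tw$ and its divergence are integrable.
We obtain
\[
 \lb F_\nu,(\beta,w)\rb=\lb F_{\rm ns},\beta\rb+\int_{\Omega_b}\lb\dv S,w\rb\,\mu ,
\]
which gives \eqref{eq:components}.
By \eqref{eq:c}, the equation $\mathcal{E}=F_\nu$ is now \eqref{eq:work} with $\alpha=\EL(L_B)-F_{\rm ns}$ and $f=a-\dv S$.
Apply Proposition \ref{prop:pressure}.
\end{proof}

\begin{remark}\label{rmk:corrections}
For $S=\nu\nabla u$, statements (1) and (5) are those of \cite[Theorem 5.1]{JV}, with $n$ pointing out of the body.
Statements (2)--(4), as printed there, need three corrections to be equivalent to them.
The force in (2) and the vertical force in (4) must change sign.
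The force in (3) must be paired with $\delta b$ as well as with $\eta$.
Finally, the horizontal force in (4) must include the volume integral in \eqref{eq:components}.
That integral cannot vanish in general: unless $\dv S$ is a gradient, it can be changed by adding a $\gt$-valued one-form to $\sigma$.
We have also made explicit the end point condition on $\eta$, which is tacit in \cite[Theorem 4.1]{JV}. \qedremark
\end{remark}

\section{Conclusion}

We have shown that the unreduced, reduced and classical equations for a body in a fluid are three expansions of the one equation $\mathcal{E}=F$.
The proof also shows which hypotheses can be relaxed.

{\bf Other Lagrangians:}
Theorem \ref{thm:LP} does not use the form of $L$, and so holds for every smooth $G$-invariant Lagrangian.
It also holds on other noncompact manifolds, in any class of fields for which $L$ is smooth and the flows of section \ref{sec:setup} exist.

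{\bf Other stresses:}
The proof of Theorem \ref{thm:NS} uses no formula for $S$.
It applies to any smooth stress tensor determined by $u$ (in $H^\infty$ if $M=\mathbb{R}^d$).

\appendix

\section{The pressure at infinity}\label{app}

Here we justify the divergence theorem used in Proposition \ref{prop:pressure} when $M=\mathbb{R}^d$.
Let $p_R$ be the mean of $p$ over the shell $A_R=\{R<|x|<2R\}$.

\begin{prop}
If $p$ is smooth on $\Omega_b$ with $\nabla p\in L^2$, and $(\beta,w)\in P_b$, then
\begin{equation}\label{eq:infinity}
 \int_{\Omega_b}\lb\nabla p,w\rb\,\mu+\int_{\Gamma_b}p\,\lb n,w\rb\,dA
 =\lim_{R\to\infty}\ p_R\int_{\Gamma_b}\lb n,\bar\beta\rb\,dA .
\end{equation}
\end{prop}

\begin{proof}
Let $\chi$ be a smooth function equal to $1$ on $|x|\le1$ and supported in $|x|<2$, and put $\chi_R(x)=\chi(x/R)$.
For large $R$, the divergence theorem for $\chi_R(p-p_R)w$ reads
\[
 \int_{\Omega_b}\chi_R\lb\nabla p,w\rb\,\mu+\int_{\Gamma_b}(p-p_R)\lb n,w\rb\,dA
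 =-\int_{A_R}(p-p_R)\lb\nabla\chi_R,w\rb\,\mu .
\]
For $d\ge2$, the Poincar\'e inequality on $A_1$, rescaled, gives $\|p-p_R\|_{L^2(A_R)}\le cR\|\nabla p\|_{L^2(A_R)}$.
Since $|\nabla\chi_R|\le c/R$, the right side is at most $c^2\|\nabla p\|_{L^2(A_R)}\|w\|_{L^2(A_R)}$ in absolute value, and so tends to zero.
For $d=1$ it is zero, because $w$ is locally constant and square integrable.
\end{proof}

If $\int_{\Gamma_b}\lb n,\bar\beta\rb\,dA=0$ for all $\beta$, the right side of \eqref{eq:infinity} vanishes for every $p$.
Otherwise, \eqref{eq:infinity} for one $\beta$ with nonzero integral, and $w=\sigma(\beta)$, shows that $p_R$ converges.
Subtracting the limit makes $p$ a pressure, and the right side of \eqref{eq:infinity} then vanishes for all $(\beta,w)$.

\end{document}
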